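\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\grad}{\nabla^{1,0}}
\newcommand{\hD}{\mathfrak{h}}
\newcommand{\Cb}{C^{\infty}_b}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}

\title[Uniqueness of Poincar\'e type extremal metrics]{A short proof of the uniqueness of Poincar\'e type extremal K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

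\begin{abstract}
Consider a closed K\"ahler manifold $X$ and a simple normal crossing divisor $D\subset X$. We give a short proof that two cohomologous Poincar\'e type extremal K\"ahler metrics on $X\setminus D$ differ by an automorphism of $X$ preserving $D$. Xu proved this when $D$ is smooth and $\Aut_0(D)=\{Id\}$. Neither assumption is needed here. The automorphism is obtained from one integral estimate along Auvray's $\eps$-geodesics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\omega_X)$ be a closed connected K\"ahler manifold of dimension $n$, and write $dd^c=\ii\partial\dbar$. The Ricci form and the scalar curvature of a K\"ahler metric $\omega=\ii g_{j\bar k}dz^j\wedge d\bar z^k$ are
\[
\Ric(\omega)=-dd^c\log\det(g_{j\bar k}),\qquad R=\tr_\omega\Ric(\omega).
\]
Calabi \cite{Ca1} proposed to represent a K\"ahler class by an \emph{extremal} metric, that is, one for which
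\[
\grad R=g^{j\bar k}R_{\bar k}\,\partial_{z^j}
\]
is holomorphic. This field is called the extremal vector field of $\omega$. It vanishes exactly when $\omega$ has constant scalar curvature (cscK). Berman and Berndtsson \cite{BB} showed that an extremal metric on $X$ is determined by its class up to automorphisms; see also Chen--P\u aun--Zeng \cite{CPZ}.

We study the same question for complete metrics with cusps. Let $D=\sum D_j$ be a simple normal crossing divisor and let $M=X\setminus D$. In \emph{cusp coordinates}, meaning holomorphic coordinates in which $D=\{z^1\cdots z^r=0\}$, the model metric is
\begin{equation}\label{model}
\sum_{j\le r}\frac{\ii\,dz^j\wedge d\bar z^j}{|z^j|^2\log^2|z^j|^2}+\sum_{j>r}\ii\,dz^j\wedge d\bar z^j .
\end{equation}
Take defining sections $s_j$ of $D_j$ and Hermitian norms with $|s_j|^2\le e^{-1}$, and put $\mathbf u=1+\sum_j\log(-\log|s_j|^2)$. A smooth tensor on $M$ belongs to $\Cb$ if, near each point of $D$, it is bounded with respect to (\ref{model}) together with each of its covariant derivatives.

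\begin{defn}[Auvray \cite{A}]\label{def}
A K\"ahler metric $\omega$ on $M$ is of \emph{Poincar\'e type} in the class $[\omega_X]$ if:
\begin{enumerate}
\item near each point of $D$ it is uniformly equivalent to (\ref{model});
\item $\omega=\omega_X+dd^cv$, where $v=O(\mathbf u)$ and $dv\in\Cb$.
\end{enumerate}
\end{defn}

Auvray \cite{A} constructed $\eps$-geodesics between such metrics and deduced the uniqueness of cscK metrics when $K_X[D]$ is ample. Xu \cite{X} proved the uniqueness of extremal metrics up to automorphisms when $D$ is smooth and $\Aut_0(D)=\{Id\}$. For cscK metrics the same result is due to Xu and Zheng, and the revised version of their paper \cite{XZ} covers every simple normal crossing divisor.

Let $\Aut_0^D(X)$ be the identity component of the group of automorphisms of $X$ that preserve $D$. We prove the following.

\begin{thm}\label{main}
Let $D$ be a simple normal crossing divisor on $X$. Let $\omega_0$ and $\omega_1$ be Poincar\'e type extremal K\"ahler metrics in the same class. Then $g^*\omega_1=\omega_0$ for some $g\in\Aut_0^D(X)$.
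\end{thm}

This contains \cite[Theorem 1.1]{X}. It also gives \cite[Theorem 1.2]{X}, which asks for a path of Poincar\'e type metrics $\tilde\omega_s$, $s\le1$ close to $1$, such that $\tilde\omega_1$ is in the $\Aut_0^D(X)$-orbit of $\omega_0$ and $\grad_{\tilde\omega_s}(R_{\tilde\omega_s}-(1-s)\tr_{\tilde\omega_s}\omega_1)$ is holomorphic and tangent to $D$. By Theorem \ref{main}, the constant path $\tilde\omega_s=\omega_1$ has these properties.

The proofs in \cite{X,XZ} follow the scheme of \cite{BB,CPZ}. They use Bergman kernels to show that the K-energy is convex along weak geodesics. They then add a strictly convex functional and deform the given metrics, which requires solving the Lichnerowicz equation on the noncompact manifold $M$. For extremal metrics, \cite{X} also needs the asymptotics of \cite{A2}, the compactness and maximality of the isometry group, and a bifurcation argument.

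Our proof uses none of these. Its only substantial input is Auvray's existence theorem for $\eps$-geodesics, on which \cite{X,XZ} rely as well. There are three steps.
\begin{enumerate}
\item By linear algebra, we may assume that $\omega_0$ and $\omega_1$ have the same extremal vector field.
\item Along an $\eps$-geodesic $\varphi_t$ from $\omega_0$ to $\omega_1$, we compute the second derivative of a variant of the K-energy whose first derivative vanishes at both ends. This shows that $V=\grad\dot\varphi_t$ is almost holomorphic. It also gives uniform $L^2$ bounds for $V$ and for the gradient of the logarithm of the volume ratio.
\item These bounds imply that $V$ has a holomorphic weak limit as $\eps\to0$. The flow of the limit gives $g$.
\end{enumerate}

Step (1) adapts arguments of Calabi \cite{Ca2} and Futaki--Mabuchi \cite{FM}. The plan of steps (2) and (3) goes back to Chen's proof \cite{Ch} for $c_1(X)<0$ and $c_1(X)=0$, where the sign of the Ricci curvature supplies the estimates. Without a sign condition, Chen--Li--P\u aun \cite{CLP} showed on closed manifolds that the truncated K-energy of \cite{BB} is convex along $\eps$-geodesics up to $O(\eps)$. Our computation is a variant of theirs. The closest work is that of Li, also on closed manifolds. In \cite{L1} he used the convexity theorem of \cite{BB} to show that the weak geodesic between two non-degenerate minimizers comes from a holomorphic vector field. In \cite{L2} he estimated the volume ratio and $\dbar V$ along $\eps$-geodesics on which the slope of the K-energy changes by $O(\eps)$, and left open whether the limit of $V$ is holomorphic in that generality.

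We make two changes to this approach. First, we replace the truncation $\max(x,-C)$ in the entropy by a convex function with a small \emph{positive} slope near $-\infty$. The estimates then remain valid where the metrics degenerate. Second, we pass to the limit with a logarithmic cut-off in the volume ratio, so no pointwise lower bound on the limiting metrics is needed.

Section \ref{prelim} recalls Auvray's theorem and collects the variation formulas. Sections \ref{field}, \ref{estimate} and \ref{unique} carry out the three steps.

\section{Preliminaries}\label{prelim}

\subsection{Poincar\'e type metrics}
We refer to \cite[Section 1]{A} for the basic properties of these metrics. The space $\Cb$ and Definition \ref{def} do not depend on the choice of cusp coordinates, and smooth functions on $X$ belong to $\Cb$. Together with the $\partial\dbar$-lemma on $X$, this shows that $\Aut_0^D(X)$ preserves the set of Poincar\'e type metrics in $[\omega_X]$.

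A Poincar\'e type metric is complete, its curvature is in $\Cb$, and every power of $\mathbf u$ is integrable. Gaffney's theorem \cite{G} says that on a complete oriented manifold $\int d\Theta=0$ whenever $\Theta$ is a $C^1$ form with $\Theta,d\Theta\in L^1$. In Sections \ref{prelim}--\ref{estimate}, the forms to which we apply Stokes' formula and their differentials are $O(\mathbf u^2)$. So we may integrate by parts, and differentiate under the integral sign, as on a closed manifold.

\subsection{Holomorphic vector fields}
Let $\hD$ be the finite dimensional Lie algebra of holomorphic vector fields on $X$ that are tangent to every $D_j$. Their real parts form the Lie algebra of $\Aut_0^D(X)$. The next lemma is standard.

\begin{lem}\label{extension}
A holomorphic vector field $Y$ on $M$ which is $L^2$ for a Poincar\'e type metric extends to an element of $\hD$.
\end{lem}
\begin{proof}
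Write $Y=Y^j\partial_{z^j}$ in cusp coordinates. By (\ref{model}), the functions $Y^j/z^j$ for $j\le r$ and $Y^j$ for $j>r$ are locally square integrable for the Lebesgue measure. Hence they extend holomorphically across $D$.
\end{proof}

For a K\"ahler metric $\omega$, put $\Delta u=g^{j\bar k}u_{j\bar k}$ and $\mathcal Du=\dbar\grad u$. The Lichnerowicz operator is $L=\mathcal D^*\mathcal D$, and $\bar Lu=\overline{L\bar u}$. We only need the local identities
\begin{equation}\label{lich}
Lu=Pu+(\grad u)(R),\qquad \bar Lu=Pu+(\grad R)(u),
\end{equation}
where $Pu=\Delta^2u+\langle dd^cu,\Ric(\omega)\rangle$, and the fact that $-P$ is the linearization of the scalar curvature; see \cite[Section 4.1]{Sz}.

\subsection{Poincar\'e type $\eps$-geodesics}
Let $\omega_0$ and $\omega_1=\omega_0+dd^c\phi$ be Poincar\'e type metrics, with $\phi=O(\mathbf u)$ real and $d\phi\in\Cb$. On $M\times[0,1]$ a dot denotes $\partial_t$, while $d,\partial,\dbar$ act on $M$ only. The space $\Cb(M\times[0,1])$ is defined as before, with derivatives in $t$ included.

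We call a path of real functions $\varphi=(\varphi_t)$ \emph{admissible} if
\[
\varphi_0=0,\qquad \varphi_1=\phi,\qquad \varphi-t\phi\in\Cb(M\times[0,1]),
\]
and $\omega_t=\omega_0+dd^c\varphi_t$ is bounded below by a positive multiple of $\omega_0$. The segment $t\phi$ is an example. A subscript $t$ on a norm, a trace or an operator refers to $\omega_t$, and $R_t$ is the scalar curvature of $\omega_t$. We set
\[
V=\grad_t\dot\varphi,\qquad c=\ddot\varphi-|V|_t^2,\qquad F=\log\frac{\omega_t^n}{\omega_0^n}.
\]

\begin{thm}[Auvray {\cite[Theorem 2.1 and Corollary 2.2]{A}}]\label{auvray}
For every small $\eps>0$ there is a path $\varphi=\varphi^\eps$ from $0$ to $\phi$, with $\omega_t>0$ and $\varphi-t\phi\in\Cb(M\times[0,1])$, such that
\begin{equation}\label{geo}
c\,\omega_t^n=\eps\,e^{b}\omega_0^n .
\end{equation}
Here $e^b\omega_0^n$, with $b\in\Cb$, is a fixed reference volume form. Moreover, with $C$ independent of $\eps$,
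\begin{equation}\label{c11}
|\varphi-t\phi|+|d\varphi|_0+|\ddot\varphi|+|d\dot\varphi|_0+|dd^c\varphi|_0\le C .
\end{equation}
\end{thm}

Since $c>0$ and $c+|V|_t^2=\ddot\varphi$, and since $e^F$ is the product of the eigenvalues of $\omega_t$ with respect to $\omega_0$, (\ref{c11}) gives
\begin{equation}\label{bounds}
c+|V|_t^2\le C,\qquad C^{-1}e^F\omega_0\le\omega_t\le C\omega_0 .
\end{equation}
In particular $e^F=\eps e^b/c\ge\eps/C$, so each $\eps$-geodesic is admissible.

\subsection{Variation formulas}
The formulas of this subsection are well known on closed manifolds. Fix an admissible path. Call a smooth function on $M\times[0,1]$ \emph{moderate} if it and each of its derivatives are $O(\mathbf u)$. Since $\partial_t\omega_t^n=(\Delta_t\dot\varphi)\omega_t^n$, a moderate complex function $u$ satisfies
\begin{equation}\label{first}
\frac{d}{dt}\int_Mu\,\omega_t^n=\int_M(\dot u-\bar Vu)\,\omega_t^n .
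\end{equation}
For a real form $\alpha=\ii\alpha_{j\bar k}dz^j\wedge d\bar z^k$ and a real function $u$, write
\[
\alpha[V]=\alpha_{j\bar k}V^j\overline{V^k},\qquad Hu=\ddot u-2\re(V\dot u)+(dd^cu)[V].
\]
If $f$ is a smooth convex function, the chain rule gives
\begin{equation}\label{chain}
H(f(u))=f'(u)Hu+f''(u)|\dot u-Vu|^2\ge f'(u)Hu .
\end{equation}

\begin{lem}\label{bochner}
We have $H\varphi=c-\omega_0[V]$ and $HF=|\dbar V|_t^2+\Delta_tc+\Ric(\omega_0)[V]$.
\end{lem}
\begin{proof}
The first formula follows from $V\dot\varphi=\omega_t[V]=|V|_t^2$. Next,
\[
\dot F=\Delta_t\dot\varphi,\qquad \ddot F=\Delta_t\ddot\varphi-|dd^c\dot\varphi|_t^2,\qquad dd^cF=\Ric(\omega_0)-\Ric(\omega_t).
\]
The second formula follows from these and Bochner's formula
\[
\Delta_t|V|_t^2=|\dbar V|_t^2+|dd^c\dot\varphi|_t^2+2\re V(\Delta_t\dot\varphi)+\Ric(\omega_t)[V].\qedhere
\]
\end{proof}

\begin{lem}\label{second}
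Let $\theta\in\Cb$ be a closed real $(1,1)$-form on $M$, let $u$ be real and moderate, and put $\alpha=\theta+dd^cu$. Then
\[
\frac{d}{dt}\int_M(\dot u+\dot\varphi\tr_t\alpha)\,\omega_t^n=\int_M(Hu+\theta[V]+c\tr_t\alpha)\,\omega_t^n .
\]
\end{lem}
\begin{proof}
We have $(\tr_t\alpha)\omega_t^n=n\alpha\wedge\omega_t^{n-1}$ and
\[
n(n-1)\ii\,\partial\dot\varphi\wedge\dbar\dot\varphi\wedge\alpha\wedge\omega_t^{n-2}=(|V|_t^2\tr_t\alpha-\alpha[V])\,\omega_t^n .
\]
Differentiating and integrating by parts, we get
\begin{align*}
\frac{d}{dt}\int_M\dot\varphi\tr_t\alpha\;\omega_t^n
&=\int_M(\ddot\varphi\tr_t\alpha+\dot\varphi\Delta_t\dot u)\,\omega_t^n+n(n-1)\int_M\dot\varphi\,dd^c\dot\varphi\wedge\alpha\wedge\omega_t^{n-2}\\
&=\int_M(c\tr_t\alpha-V\dot u+\alpha[V])\,\omega_t^n .
\end{align*}
Now add (\ref{first}) applied to $\dot u$.
\end{proof}

The space of holomorphy potentials of $\omega_0$ is
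\[
E=\{h\in\Cb(M,\bC):\grad_0h\text{ is holomorphic}\}.
\]
For $h\in E$ with $Y=\grad_0h$, put $h_t=h+Y\varphi_t$. Then $\iota_Y\omega_t=\ii\,\dbar h_t$, that is, $\grad_th_t=Y$. The next lemma includes the invariance of the Futaki character \cite{F} and of the Futaki--Mabuchi form \cite{FM}.

\begin{lem}\label{futaki}
For $h,k\in E$, the integrals $\int_Mh_tk_t\,\omega_t^n$ and $\int_Mh_tR_t\,\omega_t^n$ are independent of $t$, and
\[
\frac{d}{dt}\int_M\dot\varphi\,h_t\,\omega_t^n=\int_Mc\,h_t\,\omega_t^n .
\]
\end{lem}
\begin{proof}
For any function $u$ we have $\bar Vu=(\grad_tu)(\dot\varphi)$. With (\ref{lich}), this gives
\[
(\partial_t-\bar V)h_t=(\partial_t-\bar V)k_t=0,\qquad(\partial_t-\bar V)\dot\varphi=c,\qquad(\partial_t-\bar V)R_t=-\overline{L_t\dot\varphi}.
\]
Apply (\ref{first}) and the Leibniz rule, and note that $\int_Mh_t\overline{L_t\dot\varphi}\,\omega_t^n=(\mathcal D_th_t,\mathcal D_t\dot\varphi)_{L^2}=0$.
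\end{proof}

\section{Extremal K\"ahler vector fields}\label{field}

From now on $\omega_0$ and $\omega_1$ are extremal. Their extremal vector fields $Z_0$ and $Z_1$ are bounded, so they lie in $\hD$ by Lemma \ref{extension}. The goal of this section is the following.

\begin{prop}\label{gauge}
There is $g\in\Aut_0^D(X)$ such that the extremal vector field of $g^*\omega_1$ is $Z_0$. Moreover, if $Z_1=Z_0$, then $R_1=R_0+Z_0\phi$.
\end{prop}

Bounded holomorphic functions on $M$ are constant. So Lemma \ref{extension} shows that $E$ is finite dimensional. We give it the Hermitian $L^2$ product of $\omega_0$, and we put
\[
\hD_\lambda=\{Y\in\hD:[Z_0,Y]=\lambda Y\}.
\]
We first recall Calabi's decomposition \cite{Ca2}.

\begin{lem}\label{calabi}
There is an orthogonal decomposition $E=\bigoplus_{\lambda\ge0}E_\lambda$ such that $\grad_0E_\lambda\subset\hD_\lambda$ and $E_0$ is closed under complex conjugation.
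\end{lem}
\begin{proof}
All operators are those of $\omega_0$. Let $h\in E$ and $Y=\grad h$. Since $Lh=0$, (\ref{lich}) gives $\bar Lh=Z_0h-YR_0$. As $Y$ and $Z_0$ are holomorphic,
\[
\grad(\bar Lh)=\nabla_{Z_0}Y-\nabla_YZ_0=[Z_0,Y].
\]
So $\bar L$ maps $E$ to itself. The identity $(\bar Lh,k)_{L^2}=(\mathcal D\bar k,\mathcal D\bar h)_{L^2}$ shows that $\bar L|_E$ is Hermitian and nonnegative, with kernel $\{h\in E:\bar h\in E\}$. Take the $E_\lambda$ to be its eigenspaces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauge}]
The function $k=R_1-Z_1\phi$ lies in $E$, with $\grad_0k=Z_1$ and $k_1=R_1$. Put $q=k-R_0\in E$. Lemma \ref{futaki} for the segment $t\phi$ gives
\begin{equation}\label{orth}
\int_Mhq\,\omega_0^n=\int_Mh_1(k_1-R_1)\,\omega_1^n=0\qquad\text{for all }h\in E .
\end{equation}
If $Z_1=Z_0$, then $q$ is constant, and taking $h=1$ gives $q=0$. This is the second assertion.

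In general, (\ref{orth}) shows that $q$ is orthogonal to $\overline{E_0}=E_0$. Hence
\[
Z_1=Z_0+\grad_0q\in Z_0+\bigoplus_{\lambda>0}\hD_\lambda .
\]
Suppose that $Z_1\ne Z_0$, and let $Y\in\hD_\lambda$ be the nonzero component of $Z_1-Z_0$ with the smallest $\lambda$. Let $g\in\Aut_0^D(X)$ be the time one map of $(Y+\bar Y)/\lambda$. We have $[Y/\lambda,Z_0]=-Y$, and $[\hD_\lambda,\hD_\nu]\subset\hD_{\lambda+\nu}$ by the Jacobi identity. So the extremal vector field of $g^*\omega_1$ is
\[
g^*Z_1=e^{\ad(Y/\lambda)}Z_1\in Z_0+\bigoplus_{\nu>\lambda}\hD_\nu .
\]
Since $\ad Z_0$ has finitely many eigenvalues, we reach $Z_0$ after finitely many such steps.
\end{proof}

\section{An estimate along \texorpdfstring{$\eps$}{epsilon}-geodesics}\label{estimate}

In the rest of the paper, all constants are independent of $\eps$. This section proves the main estimate.

\begin{prop}\label{key}
Suppose that $Z_0=Z_1$. Then the $\eps$-geodesics of Theorem \ref{auvray} satisfy
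\begin{gather}
\int_0^1\!\!\int_M|\dbar V|_t^2\,\omega_t^n\,dt\le C\eps,\label{key1}\\
\int_0^1\!\!\int_M\big(|\partial F|_t^2+\tr_t\omega_0\big)\,\omega_0^n\,dt\le C.\label{key2}
\end{gather}
\end{prop}

\subsection{Modifying the entropy}
Fix $A>0$ so large that
\[
\theta_t:=A\big((1-t)\omega_0+t\omega_1\big)-\Ric(\omega_0)\ge\omega_0\qquad\text{for all }t\in[0,1].
\]
Put $B=A\sup_M|\partial\phi|_0^2$ and $\underline\varphi=t\phi+Bt(t-1)$. Then $\theta_t=\theta_0+A\,dd^c\underline\varphi$, and
\begin{equation}\label{Q}
Q:=\theta_0[V]+AH\underline\varphi=\theta_t[V]-2A\re(V\phi)+2AB\ge\big(|V|_0-A|\partial\phi|_0\big)^2\ge0 .
\end{equation}
Define
\[
\psi=\varphi-\underline\varphi,\qquad G=F+A\psi .
\]
The function $\psi$ vanishes at $t=0,1$, and $|\psi|+|d\psi|_0\le C$ by (\ref{c11}). Lemma \ref{bochner} gives
\begin{equation}\label{HG}
HG=|\dbar V|_t^2+\Delta_tc+Ac-Q .
\end{equation}

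By (\ref{geo}), $\log c=\log\eps+b-F$. Every $(1,0)$-form $\eta$ satisfies $|\eta|_t^2\le|\eta|_0^2\tr_t\omega_0$. So the Cauchy--Schwarz inequality gives a constant $C_1\ge1$ such that
\begin{equation}\label{cross}
-\re\langle\partial G,\partial\log c\rangle_t=\re\langle\partial F+A\partial\psi,\partial F-\partial b\rangle_t\ge\tfrac12|\partial F|_t^2-C_1\tr_t\omega_0 .
\end{equation}

Put $\delta=1/(2C_1)$. On $M\times\{0,1\}$, the function $G=F$ is bounded and independent of $\eps$. Fix $m$ with $G\ge m+1$ there. Then fix a smooth convex function $f:\bR\to\bR$ with
\[
f(x)=x\ \text{ for }x\ge m,\qquad f'(x)=\delta\ \text{ for }x\le m-1 .
\]
Thus $\delta\le f'\le1$ and $0\le f''\le C$. The reason for this choice is the inequality
\begin{equation}\label{absorb}
C_1\,(f'+f'')(G)\,\tr_t\omega_0\le\tfrac12\tr_t\omega_0+C .
\end{equation}
Where $G\le m-1$, it holds because $f'+f''=\delta$. Where $G>m-1$, we have $F\ge-C$, so $\tr_t\omega_0\le C$ by (\ref{bounds}).

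\subsection{Proof of Proposition \ref{key}}
Put
\[
u=f(G)+A\underline\varphi,\qquad\alpha=\theta_0+dd^cu=\theta_t+dd^cf(G),\qquad h_t=R_0+Z_0\varphi_t .
\]
The function $u$ is moderate. We have $|h_t|\le C$ by (\ref{c11}), and $h_t=R_t$ for $t=0,1$ by Proposition \ref{gauge}. Consider
\[
I(t)=\int_M(\dot u+\dot\varphi\tr_t\alpha)\,\omega_t^n+\re\int_M\dot\varphi\,\big(h_t-(n+1)A\big)\,\omega_t^n .
\]
If $f$ were the identity, this would be the derivative of the modified K-energy.

Near $M\times\{0,1\}$ we have $u=F+A\varphi$. There $\dot u=\Delta_t\dot\varphi+A\dot\varphi$ and $\alpha=A\omega_t-\Ric(\omega_t)$. Therefore
\begin{equation}\label{ends}
I(t)=\re\int_M\dot\varphi\,(h_t-R_t)\,\omega_t^n=0\qquad\text{for }t=0,1 .
\end{equation}

We differentiate the first integral in $I$ by Lemma \ref{second}, and the second by Lemma \ref{futaki} applied to $R_0-(n+1)A\in E$. Since $\theta_t\ge\omega_0$ and $|h_t|\le C$,
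\begin{equation}\label{Iprime}
I'(t)\ge\int_M\Big(H(f(G))+Q+c\,\Delta_tf(G)+c\tr_t\omega_0-Cc\Big)\omega_t^n .
\end{equation}
By (\ref{chain}), (\ref{HG}) and (\ref{Q}),
\begin{align*}
H(f(G))+Q&\ge f'(G)\big(|\dbar V|_t^2+\Delta_tc+Ac\big)+\big(1-f'(G)\big)Q\\
&\ge\delta|\dbar V|_t^2+f'(G)\Delta_tc .
\end{align*}
We integrate the two Laplacian terms by parts and use (\ref{cross}) and (\ref{absorb}):
\begin{align*}
\int_M\big(f'(G)\Delta_tc+c\,\Delta_tf(G)\big)\omega_t^n
&=-\int_M(f'+f'')(G)\,\re\langle\partial G,\partial\log c\rangle_t\;c\,\omega_t^n\\
&\ge\int_M\Big(\frac\delta2|\partial F|_t^2-\frac12\tr_t\omega_0-C\Big)c\,\omega_t^n .
\end{align*}
Insert these two inequalities in (\ref{Iprime}) and use (\ref{geo}). We obtain
\[
I'(t)\ge\delta\int_M|\dbar V|_t^2\,\omega_t^n+\eps\int_M\Big(\frac\delta2|\partial F|_t^2+\frac12\tr_t\omega_0-C\Big)e^b\omega_0^n .
\]
By (\ref{ends}), the left side has integral zero over $[0,1]$. Since $b$ is bounded and $\omega_0$ has finite volume, (\ref{key1}) and (\ref{key2}) follow. \qed

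\section{Uniqueness of Poincar\'e type extremal K\"ahler metrics}\label{unique}

By Proposition \ref{gauge}, it suffices to prove Theorem \ref{main} when $Z_0=Z_1$, which we now assume. We restore the superscript $\eps$ on the objects attached to the $\eps$-geodesic.

By (\ref{c11}) and the interior estimates for the Laplacian of $\omega_0$, the functions $\varphi^\eps$ are bounded in $C^{1,1/2}$ on compact subsets of $M\times[0,1]$. Along a sequence $\eps\to0$ they converge in $C^1_{loc}(M\times[0,1])$. From now on $\varphi$ denotes the limit. The closed forms $\omega_t=\omega_0+dd^c\varphi_t$ have bounded coefficients, and for $t=0,1$ they are the given metrics.

\subsection{The limiting vector field}

\begin{prop}\label{limit}
There is $W\in L^2([0,1],\hD)$ such that $\iota_{W_t}\omega_t=\ii\,\dbar\dot\varphi_t$ as currents on $M$ for almost every $t$.
\end{prop}
\begin{proof}
Let $\|\cdot\|_p$ be the $L^p$ norm on $M\times[0,1]$ for the metric $\omega_0$ and the finite measure $\mu=\omega_0^n\,dt$. Diagonalize $\omega^\eps_t$ with respect to $\omega_0$. By (\ref{bounds}), along the $\eps$-geodesic we have
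\begin{gather*}
e^{F^\eps}|\dbar V^\eps|_0^2\le C|\dbar V^\eps|_{\omega_t^\eps}^2,\qquad|\partial F^\eps|_0^2\le C|\partial F^\eps|_{\omega_t^\eps}^2,\\
|V^\eps|_0^2\le C\tr_{\omega_t^\eps}\omega_0,\qquad e^{-F^\eps/n}\le\tr_{\omega_t^\eps}\omega_0 .
\end{gather*}
So Proposition \ref{key} gives
\begin{equation}\label{norms}
\|e^{F^\eps}\dbar V^\eps\|_2\le C\sqrt\eps,\qquad\|\partial F^\eps\|_2+\|V^\eps\|_2+\|e^{-F^\eps/n}\|_1\le C .
\end{equation}

Fix a smooth function $\chi:\bR\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put
\[
N=\tfrac18\log(1/\eps),\qquad W^\eps=\chi(F^\eps/N)\,V^\eps .
\]
By (\ref{norms}) and the Cauchy--Schwarz inequality,
\begin{align}
\|\dbar W^\eps\|_1&\le e^{2N}\|e^{F^\eps}\dbar V^\eps\|_1+\frac CN\|\partial F^\eps\|_2\|V^\eps\|_2\le C\eps^{1/4}+\frac CN\longrightarrow0,\label{dbarW}\\
\|W^\eps-V^\eps\|_1&\le\|V^\eps\|_2\;\mu\{F^\eps<-N\}^{1/2}\le Ce^{-N/(2n)}\longrightarrow0 .\label{WV}
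\end{align}
The fields $W^\eps$ are bounded in $L^2$, so a subsequence has a weak $L^2$ limit $W$. By (\ref{dbarW}), $\dbar W=0$ in the sense of distributions. Hence for almost every $t$, $W_t$ is an $L^2$ holomorphic vector field on $M$. Lemma \ref{extension} shows that $W\in L^2([0,1],\hD)$.

It remains to pass to the limit in $\iota_{V^\eps}\omega_t^\eps=\ii\,\dbar\dot\varphi^\eps$. By (\ref{WV}) and the bound $\omega_t^\eps\le C\omega_0$, we have $\iota_{W^\eps}\omega_t^\eps\to\ii\,\dbar\dot\varphi$ as distributions. On the other hand,
\[
\iota_{W^\eps}\omega_t^\eps=\iota_{W^\eps}\omega_0+\ii\,\dbar(W^\eps\varphi^\eps)-\ii\sum_j\frac{\partial\varphi^\eps}{\partial z^j}\,\dbar(W^\eps)^j .
\]
The last term tends to zero by (\ref{dbarW}) and (\ref{c11}). Since $d\varphi^\eps\to d\varphi$ locally uniformly, the sum of the other two tends to $\iota_W\omega_0+\ii\,\dbar(W\varphi)$. This equals $\iota_W\omega_t$ because $\dbar W=0$.
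\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\xi_t=\re W_t$. Apply $d$ to the identity in Proposition \ref{limit} and take real parts. For almost every $t$, we get the identity of currents
\[
\mathcal L_{\xi_t}\omega_t=dd^c\dot\varphi_t=\partial_t\omega_t .
\]
So for every smooth family of $(2n-2)$-forms $\beta_t$ supported in a fixed compact subset of $M$,
\begin{equation}\label{transport}
\int_M\omega_1\wedge\beta_1-\int_M\omega_0\wedge\beta_0=\int_0^1\!\!\int_M\omega_t\wedge\big(\dot\beta_t-\mathcal L_{\xi_t}\beta_t\big)\,dt .
\end{equation}
The coefficients of $\omega_t$ are bounded. By smoothing in $t$, (\ref{transport}) therefore remains true when $t\mapsto\beta_t$ is only of class $W^{1,1}$ with values in $C^1$ forms.

Now $\xi_t$ is an $L^2$ curve in the Lie algebra of the finite dimensional Lie group $\Aut_0^D(X)$. So the equation
\[
\dot g_t=-\xi_t\circ g_t,\qquad g_0=Id,
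\]
has an absolutely continuous solution $g_t\in\Aut_0^D(X)$ on $[0,1]$. Given a smooth $(2n-2)$-form $\beta$ with compact support in $M$, take $\beta_t=(g_t^{-1})^*\beta$. Then $\dot\beta_t=\mathcal L_{\xi_t}\beta_t$ for almost every $t$, and (\ref{transport}) becomes
\[
\int_Mg_1^*\omega_1\wedge\beta=\int_M\omega_0\wedge\beta .
\]
Since $\beta$ is arbitrary, $g_1^*\omega_1=\omega_0$. \qed

\end{document}
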